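# Strong factorization of Hardy spaces in the Bessel setting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be the Riesz transform of the Bessel operator. Duong, Li, Wick and Yang proved that every $f\in H^1(\mathbb R_+,x^{2\lambda}dx)$ is an infinite sum of terms $gRh-hR^*g$. We prove that a single term suffices, and that $g$ and $h$ can be chosen to depend continuously on $f$. The result holds for all $\lambda>-1/2$, for $H^r$ with $1/2<r<\infty$, and with two arbitrary Muckenhoupt weights.

## 1. Introduction

Fix $\lambda>-1/2$. Put $d=2\lambda+1$, $dm=x^{2\lambda}dx$ on $\mathbb R_+=(0,\infty)$, and $L^p(w)=L^p(\mathbb R_+,w\,dm)$. Let
$$\Delta_\lambda=-\partial_x^2-\frac{2\lambda}{x}\partial_x,\qquad R=\partial_x\Delta_\lambda^{-1/2},\qquad \Pi(g,h)=g\,Rh-h\,R^*g,$$
where $R^*$ is the adjoint in $L^2(dm)$. The Muckenhoupt classes $A_p$ are taken with respect to $m$. Function spaces are real; the complex case is treated at the end of Section 6.

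### Previous results

Duong, Li, Wick and Yang [DLWY] asked whether $H^1(\mathbb R_+,dm)$ has a "Riesz type factorization or weak factorization" in terms of a bilinear form related to $R$. Following Coifman–Rochberg–Weiss [CRW] and Uchiyama [U], they proved the weak version. For $\lambda>0$ and $1<p<\infty$, every $f\in H^1$ can be written as
$$f=\sum_{j=1}^\infty\Pi(g_j,h_j),\qquad \sum_j\|g_j\|_p\|h_j\|_{p'}\approx\|f\|_{H^1}.$$
The strongest extensions known to me are the following.

* Oliver and Wick [OW] obtained a weak factorization of $H^r$ with factors in $L^p$ and $L^q$. Here $\lambda>0$, $\frac1r=\frac1p+\frac1q$ and $\frac{2\lambda+1}{2\lambda+2}<r\le1$.
* Duong, Gong, Kuffner, Li, Wick and Yang [DGKLWY] obtained a weak factorization of the weighted space $H^1_\nu$ with factors in $L^p(w_1)$ and $L^{p'}(w_2)$. Here $\lambda>-1/2$, $w_1\in A_p$, $w_2\in A_{p'}$ and $\nu=w_1^{1/p}w_2^{1/p'}$.

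All these results use infinitely many terms. For $\lambda=0$, one term suffices by the Riesz factorization of holomorphic functions. That argument fails for $\lambda\ne0$, because solutions of the associated Cauchy–Riemann system are not closed under multiplication.

The passage from a series to one term is not formal. The Jacobian gives a weak factorization of $H^1(\mathbb R^n)$ [CLMS], but a recent preprint of Suragan [S] shows that it is not surjective. In particular it has no continuous right inverse, contrary to a conjecture of Iwaniec.

### New results

Let $\tau(x)=x^d/d$. This map carries $m$ to Lebesgue measure. By a *distribution* we mean an element of $\mathcal D'(\mathbb R)$ supported in $[0,\infty)$. A function $f$ that is $m$-integrable on bounded intervals is identified with $\varphi\mapsto\int f\tilde\varphi\,dm$, where $\tilde\varphi=\varphi\circ\tau$.

For $x>0$, define the grand maximal function
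$$f^*(x)=\sup\big\{|\langle f,\varphi\rangle|:\ J\ni\tau(x),\ \varphi\in C_c^\infty(J),\ \|\varphi'\|_\infty\le|J|^{-2}\big\},$$
where $J$ ranges over bounded open intervals of $\mathbb R$. Let $H^r(w)$ be the space of distributions with $\|f\|_{H^r(w)}:=\|f^*\|_{L^r(w)}<\infty$. Section 5 verifies that these are the usual spaces:

* for $w=1$ and $1/2<r\le1$, the atomic Hardy space $H^r(\mathbb R_+,dm)$;
* for $w=1$ and $r>1$, the space $L^r$;
* for $w\in A_2$ and $r=1$, the atomic space $H^1_w$.

When $gRh$ is not locally integrable, $\Pi(g,h)$ is understood as the distribution (3.1) below.

**Theorem A.** *Let $\lambda>-1/2$, $1<p,q<\infty$, $\frac1r=\frac1p+\frac1q$, $w_1\in A_p$, $w_2\in A_q$ and $w=w_1^{r/p}w_2^{r/q}$. Then*
$$\Pi:L^p(w_1)\times L^q(w_2)\longrightarrow H^r(w)$$
*is bounded and surjective. It has a continuous right inverse $f\mapsto(g_f,h_f)$ satisfying*
$$f=\Pi(g_f,h_f),\qquad \|g_f\|_{L^p(w_1)}\le C\|f\|_{H^r(w)}^{r/p},\qquad \|h_f\|_{L^q(w_2)}\le C\|f\|_{H^r(w)}^{r/q}.$$
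*In particular, every $f\in H^1(\mathbb R_+,dm)$ satisfies*
$$f=g\,Rh-h\,R^*g\quad\text{a.e.},\qquad \|g\|_p\|h\|_{p'}\approx\|f\|_{H^1},$$
*for a single pair $g\in L^p$, $h\in L^{p'}$.*

This gives the Riesz type factorization asked about in [DLWY]. It replaces the series by one term in each of the three Bessel results above. It also extends the range of $r$ to all of $(1/2,\infty)$, which is everything the conditions $p,q>1$ allow.

Theorem A follows from a division theorem, in which one factor is prescribed.

**Theorem B.** *Let $p,q,w_1,w_2$ be as above, and let $k\in A_1\cap L^p(w_1)$ be positive. For every distribution $f$ with $f^*/k\in L^q(w_2)$ there is $h\in L^q(w_2)$ such that*
$$\Pi(-Rk,h)=f,\qquad \|h\|_{L^q(w_2)}\le C\|f^*/k\|_{L^q(w_2)}.$$
*The constant depends only on $\lambda,q,w_2$ and an upper bound for $[k]_{A_1}$.*

Section 7 also determines the exact range of the bilinear form attached to the second Bessel operator $S_\lambda$ of [DLWY].

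**Method.** The equation to be solved is $kh-Rk\,Rh=f$. This is a Riemann–Hilbert problem for the Cauchy–Riemann system of Muckenhoupt and Stein [MS]. In the spirit of the Bers–Vekua theory of generalized analytic functions [V], we pair the unknown solution with a fixed nonvanishing one and pass to a potential. The result is a Dirichlet problem with a maximum principle. Its drift is singular at $x=0$, and we control this singularity with two exact positive solutions. The remaining tools are classical: Calderón's maximal function and Lipschitz truncation, Rubio de Francia's iteration, and Michael's selection theorem.

## 2. Standard facts

Write $I(x,\ell)=(x-\ell,x+\ell)\cap\mathbb R_+$ and $cI(x,\ell)=I(x,c\ell)$. Then $m(I(x,\ell))\approx\ell(x+\ell)^{2\lambda}$. Let $g_I$ be the $m$-average of $g$ over $I$. Let $M$ be the uncentred maximal operator, and put $M_sg=(M|g|^s)^{1/s}$.

**(F1) Hankel transforms.** The function $j(y)=y^{1/2-\lambda}J_{\lambda-1/2}(y)$ is even and entire. It satisfies $\Delta_\lambda j=j$ and $|j|+|j'|\lesssim(1+y)^{-\lambda}$. The transforms
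$$\mathcal H_0g(\xi)=\int g(x)j(x\xi)\,dm(x),\qquad \mathcal H_1g(\xi)=\int g(x)j'(x\xi)\,dm(x)$$
are unitary involutions of $L^2$, and $R=\mathcal H_1\mathcal H_0$. In particular, $R^*R=\mathrm{Id}$.

**(F2) The Riesz kernel.** The operator $R$ is a Calderón–Zygmund operator. See [DLWY, Proposition 2.2] for $\lambda>0$, and [CS] or [DGKLWY, §7] in general. Its kernel satisfies
$$|R(x,y)|\lesssim \frac1{m(I(x,|x-y|))}\le\frac1{|\tau(x)-\tau(y)|}$$
and, for $|x-x'|<|x-y|/2$,
$$|R(x,y)-R(x',y)|+|R(y,x)-R(y,x')|\lesssim\frac{|x-x'|}{|x-y|}\,\frac1{m(I(x,|x-y|))}.$$
Hence $R$ and $R^*$ are bounded on $L^p(w)$ for $w\in A_p$. By density, $R^*R=\mathrm{Id}$ on these spaces.

**(F3) The Poisson kernel.** The kernel of $P_t=e^{-t\sqrt{\Delta_\lambda}}=\mathcal H_0e^{-t\xi}\mathcal H_0$ satisfies
$$P_t(x,y)\approx\frac{t}{t+|x-y|}\cdot\frac1{m(I(x,t+|x-y|))};$$
see [MS] and [BHNV]. Differentiating the subordination formula gives $|t^n\partial_t^nP_t(x,y)|\lesssim_n P_{t/2}(x,y)$. For $k\ge0$ we have
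$$k_{I(x,t)}\lesssim P_tk(x)\lesssim\sum_{n\ge0}2^{-n}k_{I(x,2^nt)}.\tag{2.1}$$
Thus $\sup_t|P_tk|\lesssim Mk$, and $P_tk\to k$ in $L^p(w)$ as $t\to0$ when $w\in A_p$.

**(F4) Weights** (see [G]). The map $\tau$ identifies $A_p$ with the classical class on the half-line. Let $w\in A_p$ with $1<p<\infty$. Then $M_s$ is bounded on $L^p(w)$ for $s>1$ close to $1$. So is
$$\mathcal Cg(x)=\int\frac{|g(y)|}{(x+y)^d}\,dm(y).$$
Indeed, in the variable $\tau$ this is comparable to the modulus of the Hilbert transform of $|g|$ at $-\tau(x)$, and the even extension of $w$ lies in $A_p(\mathbb R)$. In particular,
$$\int|g(y)|(1+y)^{-d}\,dm(y)\le C_w\|g\|_{L^p(w)}.\tag{2.2}$$
If $k\in A_1$, the reverse Hölder inequality gives $\theta\in(0,1)$ such that
$$k_J\lesssim k_I\lesssim\big(m(J)/m(I)\big)^\theta k_J\qquad\text{for intervals }I\subset J.\tag{2.3}$$
Here $\theta$ and the constants depend only on a bound for $[k]_{A_1}$.

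**(F5) Elliptic equations.** Let $L=\partial_x^2+\partial_t^2-\mathbf b\cdot\nabla$ on a bounded open subset of the plane, on which $\mathbf b$ is bounded and smooth. The weak maximum principle holds [GT, Theorem 3.1]. On a rectangle, the Dirichlet problem with continuous data is solvable [GT, Theorem 6.13].

We also need a gradient estimate. Let $B_\delta^+$ be the part in $\{t>0\}$ of a disc of radius $\delta$ centred in $\{t\ge0\}$, and assume $|\mathbf b|\le K/\delta$ there. Suppose that $\zeta\in C^2(B_\delta^+)\cap C(\overline{B_\delta^+})$ vanishes on the flat part of the boundary, if there is one, and that $L\zeta\in L^4$. Then $\zeta\in C^1(\overline{B^+_{\delta/2}})$ and
$$\sup_{B^+_{\delta/2}}|\nabla\zeta|\le C_K\Big(\delta^{-1}\sup_{B_\delta^+}|\zeta|+\delta^{1/2}\|L\zeta\|_{L^4(B_\delta^+,\,dx\,dt)}\Big).\tag{2.4}$$
This is the rescaled local $W^{2,4}$ estimate [GT, Theorems 9.11 and 9.13], combined with $W^{2,4}\subset C^1$. To obtain the required $W^{2,4}$ regularity, work in a smooth subdomain and approximate the boundary data uniformly by smooth data vanishing on the flat part. Then apply [GT, Theorems 9.15 and 9.1].

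## 3. The bilinear form

For $g\in L^p(w_1)$ and $h\in L^q(w_2)$, define
$$\langle\Pi(g,h),\varphi\rangle=\iint\big(\tilde\varphi(x)-\tilde\varphi(y)\big)R(x,y)g(x)h(y)\,dm(x)\,dm(y).\tag{3.1}$$
By (F2), the kernel here is $O_\varphi\big((1+x)^{-d}(1+y)^{-d}\big)$. So the integral converges absolutely by (2.2).

For bounded $g,h$ with bounded support, (3.1) equals
$$\int g\,[\tilde\varphi,R]h\,dm=\int\tilde\varphi\,(gRh-hR^*g)\,dm.$$
To see this, partition $\mathbb R_+$ into intervals of measure $\delta$. The off-diagonal blocks of $[\tilde\varphi,R]$ are given by the kernel, and the diagonal blocks have $L^2$ norm $O(\delta)$. Then let $\delta\to0$.

By density, (3.1) agrees with the integrable function $gRh-hR^*g$ whenever $g\in L^p(w_1)$ and $h\in L^{p'}(w_1^{1-p'})$.

**Lemma 3.1.** *For every $s>1$,*
$$\Pi(g,h)^*\le C_s\big(M_sg+M(R^*g)\big)\big(M_sh+M(Rh)\big).$$
*Consequently, $\Pi:L^p(w_1)\times L^q(w_2)\to H^r(w)$ is bounded.*

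*Proof.* Let $J$ and $\varphi$ be admissible at $x_0$. Let $I=\tau^{-1}(J\cap\mathbb R_+)$ and $I'=10I$. Then $|\tilde\varphi|\le1_I/m(I)$, and the kernel in (3.1) is $O(m(I)^{-2})$. So $I'\times I'$ contributes at most $C\,Mg(x_0)Mh(x_0)$.

Put $h_\infty=h1_{\mathbb R_+\setminus I'}$. The region $x\in I$, $y\notin I'$ contributes at most $Mg(x_0)\sup_I|Rh_\infty|$. We argue as for Cotlar's inequality. The oscillation of $Rh_\infty$ on $I$ is $O(Mh(x_0))$ by (F2), while
$$|Rh_\infty|_I\le|Rh|_I+|R(h1_{I'})|_I\lesssim M(Rh)(x_0)+M_sh(x_0).$$
The region $x\notin I'$, $y\in I$ is symmetric, and the integrand vanishes elsewhere. The last assertion follows from Hölder's inequality. ∎

**Remark 3.2 (pointwise equality).** Suppose that $\Pi(g,h)=f$ as distributions. Suppose also that functions $f_n$, integrable on bounded intervals, converge to $f$ in $H^r(w)$. Then $f_n\to gRh-hR^*g$ in $L^r(w)$.

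Indeed, approximate $g,h$ by bounded $g_n,h_n$ with bounded support. The functions $\Pi(g_n,h_n)$ converge to $f$ in $H^r(w)$ and to $gRh-hR^*g$ in $L^r(w)$. By Lebesgue differentiation, $|f_n-\Pi(g_n,h_n)|\lesssim(f_n-\Pi(g_n,h_n))^*$ a.e., which proves the claim.

So the identity in Theorem A holds a.e. when $f$ is integrable on bounded intervals. Taking partial atomic sums, it also holds a.e. for $f\in H^1_\nu$.

## 4. Division of an atom

Throughout this section, $k\in A_1\cap L^p(w_1)$ is positive. Implicit constants in $\lesssim$ depend only on $\lambda$ and a bound for $[k]_{A_1}$. Call $I=I(x_0,\ell)$ *small* if $\ell\le x_0/20$.

**Proposition 4.1.** *There is $\varepsilon>0$, with the same dependence, for which the following holds. Let $I=I(x_0,\ell)$ be small, $|a|\le1_I$ and $\int a\,dm=0$. Then there is $h\in L^2$ such that $kh-Rk\,Rh=a$ a.e. and*
$$k_I|h(x)|\lesssim \mathcal N(x)1_{4I}(x)+\Big(\frac{\ell}{\ell+|x-x_0|}\Big)^{1+\varepsilon}1_{I(x_0,x_0/2)}(x)+\frac{m(I)}{(x_0+x)^d}.\tag{4.1}$$
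*Here $\mathcal N\ge0$ satisfies $(\mathcal N^s)_{4I}\le C_s$ for every $1<s<\infty$.*

### 4.1. Reduction to a scalar equation

Let $\Omega=\{(x,t):x,t>0\}$ and $\rho=(x^2+t^2)^{1/2}$. Call a smooth function $F=u+iv$ on $\Omega$ *$\lambda$-analytic* if
$$\mathcal DF:=(\partial_t+i\partial_x)F-\frac{2\lambda}xv=0.$$
Equivalently, $u_t=v_x+\frac{2\lambda}xv$ and $u_x=-v_t$. Direct differentiation shows that the following functions are $\lambda$-analytic:
$$1,\qquad \frac{t-ix}{\rho^{d+1}},\qquad E_\xi=e^{-t\xi}\big(j(x\xi)+ij'(x\xi)\big)\quad(\xi>0).$$

Let $F=u+iv$ be smooth and let $G=U+iV$ be $\lambda$-analytic. Write $FG=A+iB$. The product rule and the identity $Gv+FV=B+2iVv$ give
$$G\,\mathcal DF=\Big(A_t-B_x-\frac{2\lambda}xB\Big)+i\Big(A_x+B_t-\frac{4\lambda}xVv\Big).\tag{4.2}$$
In particular, if $F$ is also $\lambda$-analytic, then
$$x^{2\lambda}\big(\operatorname{Re}(FG)\,dx+\operatorname{Im}(FG)\,dt\big)\quad\text{is closed.}\tag{4.3}$$

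From now on we take
$$U(x,t)=P_tk(x)>0,\qquad V(x,t)=x^{-2\lambda}\int_0^xU_t(y,t)\,dm(y),\qquad G=U+iV.$$
By (F3) and (2.2), locally uniformly in $t>0$,
$$U,\,U_t=O(1),\qquad V,\,V_t=O(x)\qquad(x\to0).\tag{4.4}$$

We claim that $G$ is $\lambda$-analytic and that $V(\cdot,t)=RP_tk$. If $k$ is replaced by an $L^2$ function, then
$$P_tk+iRP_tk=\int E_\xi\,\mathcal H_0k(\xi)\,dm(\xi)$$
is $\lambda$-analytic, with imaginary part $O(x)$. Integrating $(x^{2\lambda}v)_x=x^{2\lambda}u_t$ then gives the claim. In general, approximate $k$ in $L^p(w_1)$ by $L^2$ functions. The corresponding functions $G$ converge locally uniformly, and the limit is smooth by ellipticity. This proves the claim, and hence
$$G(\cdot,t)\to k+iRk\quad\text{in }L^p(w_1)\text{ as }t\to0.\tag{4.5}$$

Define
$$L=\partial_x^2+\partial_t^2-\mathbf b\cdot\nabla,\qquad \mathbf b=\frac{2\lambda}{x}\,\frac{(U^2-V^2,\ 2UV)}{U^2+V^2}.$$
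The drift is smooth in $\Omega$, and $|\mathbf b|=2|\lambda|/x$ regardless of $k$. For smooth real $\psi$,
$$F=\frac{\psi_x+i\psi_t}{x^{2\lambda}G}\ \text{ is $\lambda$-analytic}\iff L\psi=0.\tag{4.6}$$
Indeed, with $A=x^{-2\lambda}\psi_x$ and $B=x^{-2\lambda}\psi_t$, the real part of (4.2) vanishes. Since
$$x^{2\lambda}v=\frac{U\psi_t-V\psi_x}{U^2+V^2},\tag{4.7}$$
the imaginary part equals $x^{-2\lambda}L\psi$. Conversely, by (4.3), every $\lambda$-analytic $F$ has such a potential $\psi$.

### 4.2. Two positive solutions

Put $\kappa(\rho)=k_{(0,\rho)}$. By (2.3), $\kappa(\rho)\approx\kappa(\rho')$ when $\rho\approx\rho'$. We have $I(x,t)\subset(0,2\rho)$ and $m(I(x,t))\approx t\rho^{d-1}$. Therefore (2.1) and (2.3) give
$$U(x,t)\approx k_{I(x,t)},\qquad \kappa(\rho)\lesssim U(x,t)\lesssim(\rho/t)^\theta\kappa(\rho).\tag{4.8}$$

**Lemma 4.2.** *There are solutions $\Psi_1,\Psi_2$ of $L\Psi=0$ in $\Omega$ such that*
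$$\Psi_1\approx x^d\kappa(\rho),\qquad \Psi_2\approx(x/\rho)^d\kappa(\rho).$$

*Proof.* Take the potentials of $F=1$ and $F=(t-ix)\rho^{-d-1}$. By (4.4), both satisfy $\Psi_x=O(x^{d-1})$ and $\Psi_t=O(x^d)$ near the axis $\{x=0,\ t>0\}$. So they extend continuously to the axis and are constant there. We take both constants to be zero.

The first potential is
$$\Psi_1(x,t)=\int_0^xU(y,t)\,dm(y).$$
Its lower bound follows from (4.8) and (2.3), and so does its upper bound when $x\le t$. When $x>t$, Fubini's theorem and doubling give
$$\int_0^xk_{I(y,t)}\,dm(y)\lesssim\int_0^{2x}k\,dm\approx x^d\kappa(\rho).$$

For the second potential, write $x=\rho\sin\alpha$ and $t=\rho\cos\alpha$. Here $A=(Ut+Vx)\rho^{-d-1}$ and $B=(Vt-Ux)\rho^{-d-1}$. Hence
$$\partial_\alpha\Psi_2=x^{2\lambda}(tA-xB)=U\sin^{2\lambda}\alpha.$$
By (4.8),
$$\kappa(\rho)\int_0^\alpha\sin^{2\lambda}\beta\,d\beta\lesssim\Psi_2\lesssim\kappa(\rho)\int_0^\alpha\frac{\sin^{2\lambda}\beta}{\cos^\theta\beta}\,d\beta.$$
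Since $\theta<1$, both integrals are comparable to $\alpha^d\approx(x/\rho)^d$. ∎

### 4.3. Proof of Proposition 4.1

Dilations commute with $R$ and preserve $[k]_{A_1}$, so we may assume $x_0=1$. Let $\sigma$ be the distance from $(x,t)$ to $(1,0)$. Fix $\theta<\gamma<\gamma'<1$ and put $\varepsilon=\gamma-\theta$.

The function $\psi_0(x)=\int_0^xa\,dm$ is supported in $\overline I$. It satisfies $|\psi_0|\lesssim\ell$ and $|\psi_0'|\lesssim1$. For $n\ge4$, solve $L\psi_n=0$ in $(1/n,n)\times(0,n)$, with data $\psi_0$ on the bottom side and zero on the other sides. The maximum principle gives $|\psi_n|\lesssim\ell$.

**Step 1: local decay.** We show that
$$|\psi_n|\lesssim\ell^{1+\gamma}\min(\sigma,1)^{-\gamma}.\tag{4.9}$$
Let $\vartheta\in[-\pi/2,\pi/2]$ be the angle at $(1,0)$, measured from the vertical. Put
$$Z_\pm=\sigma^{\pm\gamma}\,\frac{\cos(\gamma'\vartheta)}{\cos(\gamma'\pi/2)}.$$
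Then $\sigma^{\pm\gamma}\le Z_\pm\le C_0\sigma^{\pm\gamma}$ and $|\nabla Z_\pm|\lesssim Z_\pm/\sigma$. The Laplacian of $Z_\pm$ is $-(\gamma'^2-\gamma^2)Z_\pm/\sigma^2$.

The drift is bounded near $(1,0)$. So there is $\delta\in(0,1/4)$, depending only on $\lambda,\gamma,\gamma'$, such that $LZ_\pm\le0$ for $0<\sigma<\delta$. Choose $\delta'<\delta$ with $C_0(\delta'/\delta)^\gamma=1/2$.

If $\ell\ge\delta'$, then (4.9) follows from $|\psi_n|\lesssim\ell$. Otherwise let $\Sigma=\max_{\sigma\ge\delta'}|\psi_n|$. By the maximum principle, this maximum is attained on $\sigma=\delta'$. Comparison on the half-annulus $\ell<\sigma<\delta$ gives
$$|\psi_n|\le C\ell^{1+\gamma}Z_-+\Sigma\,\delta^{-\gamma}Z_+.$$
Evaluating on $\sigma=\delta'$ yields $\Sigma\le C'\ell^{1+\gamma}+\Sigma/2$. So $\Sigma\lesssim\ell^{1+\gamma}$, and (4.9) follows for $\sigma>\ell$. For $\sigma\le\ell$ it follows from $|\psi_n|\lesssim\ell$.

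**Step 2: global decay.** On the semicircle $\sigma=1/4$ we have $\Psi_1,\Psi_2\approx\kappa(1)$. Outside this semicircle, compare $\pm\psi_n$ with $C\ell^{1+\gamma}\Psi_i/\kappa(1)$ for $i=1,2$. Lemma 4.2 gives
$$|\psi_n|\lesssim\ell^{1+\gamma}\,\frac{\kappa(\rho)}{\kappa(1)}\,\frac{x^d}{(1+\rho)^d}\qquad(\sigma\ge1/4).\tag{4.10}$$

For fixed $N$, the differences $\psi_n-\psi_N$ with $n\ge N$ are uniformly bounded solutions that vanish on the bottom side. By (2.4), they are locally equi-Lipschitz up to that side. So a subsequence of $(\psi_n)$ converges locally uniformly on $(0,\infty)\times[0,\infty)$. The limit $\psi$ is smooth in $\Omega$ and solves $L\psi=0$. It equals $\psi_0$ at $t=0$ and satisfies (4.9) and (4.10).

**Step 3: gradient bounds.** If $4\ell\le\sigma\le1/2$, apply (2.4) on the disc of radius $\sigma/2$ about $(x,t)$. If $\sigma\ge1/2$, apply it on the disc of radius $x/8$. The latter disc lies in $\{\sigma>1/4\}$, because $x\le3\sigma$. We obtain
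$$|\nabla\psi|\lesssim\begin{cases}(\ell/\sigma)^{1+\gamma},&4\ell\le\sigma\le1/2,\\[4pt] \ell^{1+\gamma}\dfrac{\kappa(\rho)}{\kappa(1)}\dfrac{x^{2\lambda}}{(1+\rho)^d},&\sigma\ge1/2.\end{cases}\tag{4.11}$$
In these regions $\psi$ is $C^1$ up to $t=0$.

Near $I$, let $\eta$ be the ordinary Poisson extension of $\psi_0$ to the upper half-plane. Put
$$\mathcal N(x)=1+\sup_{t>0}|\nabla\eta(x,t)|.$$
Up to sign, the components of $\nabla\eta$ are the Poisson integrals of $\psi_0'$ and of its Hilbert transform. Hence $\|\mathcal N-1\|_{L^s(\mathbb R,dx)}\le C_s\ell^{1/s}$ for $1<s<\infty$. Moreover $\nabla\eta$ has boundary values a.e., with $\eta_x\to\psi_0'$.

On the half-disc $\sigma<8\ell$, the function $\zeta=\psi-\eta$ vanishes at $t=0$ and satisfies
$$|\zeta|\lesssim\ell,\qquad \|L\zeta\|_{L^4}=\|\mathbf b\cdot\nabla\eta\|_{L^4}\lesssim\ell^{1/2}.$$
By (2.4), $\zeta$ is $C^1$ on $\{\sigma\le4\ell,\ t\ge0\}$, and
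$$|\nabla\psi(x,t)|\lesssim\mathcal N(x)\qquad(\sigma\le4\ell).\tag{4.12}$$
Altogether, for a.e. $x>0$ the gradient $\nabla\psi(x,t)$ converges as $t\to0$, and $\psi_x(x,t)\to x^{2\lambda}a(x)$.

**Step 4: division by $G$.** Let $F=u+iv$ be the $\lambda$-analytic function given by (4.6). Then $|F|\le x^{-2\lambda}|\nabla\psi|/U$.

If $\sigma\le1/2$, the interval $J=I(1,2(\sigma+\ell))$ contains both $I(x,t)$ and $I$. By (4.8) and (2.3),
$$U\gtrsim k_J\gtrsim\Big(\frac{\ell}{\sigma+\ell}\Big)^\theta k_I.$$
If $\sigma\ge1/2$, we use instead $U\gtrsim\kappa(\rho)$ and $\kappa(1)\gtrsim\ell^\theta k_I$. Combining these bounds with (4.11) and (4.12) gives
$$k_I|F(x,t)|\lesssim\begin{cases}\mathcal N(x),&\sigma\le4\ell,\\ (\ell/\sigma)^{1+\varepsilon},&4\ell\le\sigma\le1/2,\\ \ell\,(1+\rho)^{-d},&\sigma\ge1/2.\end{cases}\tag{4.13}$$
Since $\sigma\ge|x-1|$, the function $k_I\sup_t|F(x,t)|$ is bounded by a constant times the right side of (4.1). That right side belongs to $L^2$. Also $\|F(\cdot,t)\|_2\to0$ as $t\to\infty$.

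**Step 5: $v(\cdot,t)=Ru(\cdot,t)$.** Fix $\xi>0$ and $0<t_1<t_2$. Integrate the closed form (4.3), for the pair $F,E_\xi$, around the rectangle $[x_1,N]\times[t_1,t_2]$. Up to sign, the vertical side at $x$ contributes
$$\int_{t_1}^{t_2}x^{2\lambda}\big(u\,j'(x\xi)+v\,j(x\xi)\big)e^{-t\xi}\,dt.$$
As $x\to\infty$, this is $O(x^{-1-\lambda})$ by (4.13).

As $x\to0$, it is $O(x^d)$. For the term with $u$, this holds because $u$ is bounded and $j'(x\xi)=O(x)$. For the term with $v$, use (4.7). We have $V\psi_x=O(x^d)$ by (4.4) and (4.11). In the part containing $\psi_t$, integrate by parts in $t$. There $\psi=O(x^d)$ by (4.10), while $U/(U^2+V^2)$ and its $t$-derivative are bounded by (4.4) and (4.8).

Put $T(t)=\mathcal H_0u(\cdot,t)-\mathcal H_1v(\cdot,t)$. Define $T_N(t)$ in the same way, with $u$ and $v$ truncated to $(0,N)$. Letting $x_1\to0$, we have shown that for every $\xi>0$,
$$e^{-t_1\xi}T_N(t_1)(\xi)-e^{-t_2\xi}T_N(t_2)(\xi)\longrightarrow0\qquad(N\to\infty).$$
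Since $T_N(t)\to T(t)$ in $L^2$, it follows that $T(t_1)=e^{-(t_2-t_1)\xi}T(t_2)$. Thus $\|T(t_1)\|_2\le\|T(t_2)\|_2$, which tends to $0$ as $t_2\to\infty$. So $T(t_1)=0$, and (F1) gives $v=\mathcal H_1\mathcal H_0u=Ru$.

**Step 6: boundary values.** By (4.5), there are $t_n\to0$ such that $G(\cdot,t_n)\to k+iRk\ne0$ a.e. By Steps 3 and 4, $F(\cdot,t_n)$ converges a.e. and in $L^2$. By Step 5, its limit has the form $h+iRh$, and $h$ satisfies (4.1). Passing to the limit in
$$Uu-Vv=x^{-2\lambda}\psi_x$$
gives $kh-Rk\,Rh=a$ a.e. ∎

## 5. Proof of Theorem B

We need an atomic decomposition on small intervals, with pointwise control of the coefficients. It is a variant of the classical one, and we include the proof.

**Lemma 5.1.** *Suppose that $\sqrt{f^*}$ is $m$-integrable on bounded intervals. Then $f=\sum_ic_ia_i$ unconditionally as distributions, where $c_i>0$, $|a_i|\le1_{I_i}$, $\int a_i\,dm=0$, and each $I_i$ is small. Moreover,*
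$$\sum_ic_i^\beta1_{I_i}\le C_\beta(f^*)^\beta\qquad\text{for every }\beta>0.\tag{5.1}$$

*Proof.* We work in the variable $y=\tau(x)$, with Lebesgue measure. Let $\Phi$ be the primitive of $f$ that vanishes on $(-\infty,0)$.

Let $J$ be a bounded open interval meeting $\mathbb R_+$. The derivatives of test functions on $J$ are exactly the test functions of mean zero. By the Hahn–Banach theorem, $\Phi|_J$ therefore differs by a constant from a measure of total variation at most $|J|^2\inf_{J\cap\mathbb R_+}f^*$.

Apply this to $J_n=((n-1)\delta,(n+1)\delta)$ for $n\ge0$. The singular part of $\Phi$ has total variation on $[0,N]$ at most
$$4\sum_{0\le n\le N/\delta}\Big(\int_{J_n\cap\mathbb R_+}\sqrt{f^*}\Big)^2,$$
which tends to zero with $\delta$. So $\Phi\in L^1_{\rm loc}(\mathbb R)$, and
$$\frac1{|J|}\int_J|\Phi-\Phi_J|\le2|J|\inf_{J\cap\mathbb R_+}f^*.$$

By telescoping, the centred averages of $\Phi$ converge at every $y>0$ with $f^*(y)<\infty$. Define $\Phi(y)$ to be this limit. Then $|\Phi(y)-\Phi_J|\lesssim|J|f^*(y)$ whenever $y\in J$. At such points it follows that
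$$|\Phi(y)-\Phi(y')|\lesssim|y-y'|\big(f^*(y)+f^*(y')\big),\qquad|\Phi(y)|\lesssim yf^*(y).\tag{5.2}$$
For the second inequality, take $J=(-2y,2y)$ and use that $\Phi$ vanishes on half of $J$.

Fix $b>1$ so close to $1$ that the intervals $W_l=(b^{l-1},b^{l+1})$, $l\in\mathbb Z$, have small preimages under $\tau$. Let $\chi_l$ be the piecewise linear hat function on $W_l$ with $\chi_l(b^l)=1$. Then $\sum_l\chi_l=1$ on $\mathbb R_+$. The sets
$$O_{l,n}=\{y\in W_l:f^*(y)>2^n\},\qquad n\in\mathbb Z,$$
are open. By (5.2), $\chi_l\Phi$ is $C2^n$-Lipschitz on $\mathbb R\setminus O_{l,n}$. Extend it linearly across the components of $O_{l,n}$, and call the result $\Phi_{l,n}$.

The function $\Phi_{l,n}$ is $C2^n$-Lipschitz and supported in $\overline{W_l}$. It tends to $0$ as $n\to-\infty$, and to $\chi_l\Phi$ a.e. as $n\to\infty$. The difference $\Phi_{l,n+1}-\Phi_{l,n}$ vanishes off $O_{l,n}$. It is therefore the sum, over the components $J$ of $O_{l,n}$, of $C'2^n$-Lipschitz functions $\Phi_{l,n,J}$ supported in $\overline J$. These satisfy
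$$\sum_{n,J}\|\Phi_{l,n,J}\|_1\lesssim\sum_n2^n|O_{l,n}|^2\le\Big(\sum_n2^{n/2}|O_{l,n}|\Big)^2\lesssim\Big(\int_{W_l}\sqrt{f^*}\Big)^2.$$
Hence $\Phi=\sum_{l,n,J}\Phi_{l,n,J}$, with absolute convergence in $L^1_{\rm loc}(\mathbb R)$.

Differentiate this series, and take $c_i=C'2^n$ and $a_i=\Phi_{l,n,J}'/c_i$. Each point lies in at most two of the $W_l$. So (5.1) follows by summing a geometric series over $2^n<f^*$. ∎

**Identification of the spaces.** For a function $f$ we have $f^*\le Mf$. Together with (5.1) for $\beta=1$, this gives $H^r=L^r$ for $r>1$.

Suppose $a$ is supported in $I$ and has mean zero. Then $a^*\le Ma$ everywhere, and $a^*\lesssim|a|_I(M1_I)^2$ outside the double of $I$ in the variable $\tau$. It follows that $\|a\|_{H^r}\lesssim1$ if $1/2<r\le1$ and $\|a\|_\infty\le m(I)^{-1/r}$. Likewise $\|a\|_{H^1(\nu)}\lesssim1$ if $\nu\in A_2$ and $\|a\|_{L^2(\nu)}\le\nu(I)^{-1/2}$. So the atomic spaces embed in ours. Conversely, (5.1) gives
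$$\sum_ic_i^rm(I_i)\lesssim\|f\|_{H^r}^r,\qquad\sum_ic_i\,\nu(I_i)\lesssim\|f\|_{H^1(\nu)}.$$
This proves the identifications stated in the introduction.

**Proof of Theorem B.** Both $k$ and $f^*/k$ are integrable on bounded intervals. By the Cauchy–Schwarz inequality, so is $\sqrt{f^*}$. Write $f=\sum c_ia_i$ as in Lemma 5.1, and let $h_i$ be the function given by Proposition 4.1 for $a_i$.

For $s>1$, put $\mathcal T=M_s+\mathcal C$. For every $\Theta\ge0$, the bound (4.1) gives
$$\int|h_i|\Theta\,dm\le C_s\frac{m(I_i)}{k_{I_i}}\inf_{I_i}\mathcal T\Theta\le C_s\int_{I_i}\frac{\mathcal T\Theta}{k}\,dm.\tag{5.3}$$
For the first inequality, treat the three terms of (4.1) respectively by Hölder's inequality, by summation over dyadic annuli, and by the definition of $\mathcal C$. The second inequality uses $1/k_I\le(1/k)_I$.

Choose $s$ so that $\mathcal T$ is bounded on $L^{q'}(w_2^{1-q'})$. By (5.1) and (5.3),
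$$\int\Big(\sum_ic_i|h_i|\Big)\Theta\,dm\lesssim\int\frac{f^*}{k}\,\mathcal T\Theta\,dm\lesssim\|f^*/k\|_{L^q(w_2)}\|\Theta\|_{L^{q'}(w_2^{1-q'})}.$$
By duality and dominated convergence, $h=\sum c_ih_i$ converges in $L^q(w_2)$ and satisfies the required bound.

Now apply (5.3) with an $s$ for which $\mathcal T$ is bounded on $L^p(w_1)$. This shows that each $h_i$ lies in $L^{p'}(w_1^{1-p'})$. By Section 3 and $R^*R=\mathrm{Id}$, the distribution $\Pi(-Rk,h_i)$ is therefore the function $kh_i-Rk\,Rh_i=a_i$. By the continuity in Lemma 3.1,
$$\Pi(-Rk,h)=\sum_ic_ia_i=f.\qquad∎$$

## 6. Proof of Theorem A

Boundedness is Lemma 3.1, and the pointwise assertion follows from Remark 3.2. It remains to construct the right inverse. Write $\|f\|=\|f\|_{H^r(w)}$ and put $g_0=h_0=0$. If $f\ne0$, then $f^*>0$ everywhere.

**The first factor.** Define
$$\alpha_f=(f^*)^{r/p}(w/w_1)^{1/p},\qquad\beta_f=(f^*)^{r/q}(w/w_2)^{1/q}.$$
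Then
$$f^*=\alpha_f\beta_f,\qquad\|\alpha_f\|_{L^p(w_1)}=\|f\|^{r/p},\qquad\|\beta_f\|_{L^q(w_2)}=\|f\|^{r/q}.$$
Since $|f_1^*-f_2^*|\le(f_1-f_2)^*$ a.e., the maps $f\mapsto\alpha_f$ and $f\mapsto\beta_f$ are continuous into these spaces.

Fix $s>1$ such that $M_s$ is bounded on both $L^p(w_1)$ and $L^q(w_2)$. Let $\Lambda$ be the norm on $L^p(w_1)$ of the sublinear operator
$$\mathcal S\alpha=M\alpha+M_s(R\alpha).$$
Then $\mathcal S$ is $\Lambda$-Lipschitz. Following Rubio de Francia, set
$$k_f=\sum_{n\ge0}(2\Lambda)^{-n}\mathcal S^n\alpha_f,\qquad g_f=-Rk_f.$$
Both depend continuously on $f$, and
$$k_f\ge\alpha_f,\qquad\|k_f\|_{L^p(w_1)}\le2\|f\|^{r/p},\qquad\mathcal Sk_f\le2\Lambda k_f.$$
In particular, $[k_f]_{A_1}\le2\Lambda$ and $\|g_f\|_{L^p(w_1)}\lesssim\|f\|^{r/p}$. Since $R^*g_f=-k_f$, Lemma 3.1 also gives
$$\Pi(g_f,h)^*\lesssim k_f\big(M_sh+M(Rh)\big).\tag{6.1}$$

**Surjectivity.** We have $f^*/k_f\le\beta_f$. By Theorem B, the closed affine set
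$$\Gamma_0(f)=\{h\in L^q(w_2):\Pi(g_f,h)=f\}$$
contains an element of norm at most $C_1\|f\|^{r/q}$, with $C_1$ independent of $f$. This proves the one-term factorization with the stated bounds.

**Continuity.** We first show that $\Gamma_0$ is lower semicontinuous. Let $f_n\to f\ne0$ and $h\in\Gamma_0(f)$. Then
$$e_n=f_n-\Pi(g_{f_n},h)\longrightarrow0\quad\text{in }H^r(w),$$
and (6.1) gives
$$e_n^*/k_{f_n}\le\beta_{f_n}+C\big(M_sh+M(Rh)\big).$$
Every subsequence has a further subsequence along which $e_n^*\to0$ a.e., $k_{f_n}\to k_f>0$ a.e., and the $\beta_{f_n}$ have a common majorant in $L^q(w_2)$. By dominated convergence, $\|e_n^*/k_{f_n}\|_{L^q(w_2)}\to0$.

Theorem B now provides $h_n'\to0$ in $L^q(w_2)$ with $\Pi(g_{f_n},h_n')=e_n$. Thus $h+h_n'\in\Gamma_0(f_n)$ and $h+h_n'\to h$. This proves lower semicontinuity.

It follows that
$$\Gamma(f)=\overline{\{h\in\Gamma_0(f):\|h\|_{L^q(w_2)}<2C_1\|f\|^{r/q}\}}$$
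is lower semicontinuous on the metrizable space $H^r(w)\setminus\{0\}$. Its values are nonempty closed convex subsets of a Banach space. Michael's theorem [M] states that every such map has a continuous selection, which we take as $f\mapsto h_f$. Continuity at $0$ follows from the norm bound. ∎

For complex $f$, build $k$ from $(\operatorname{Re}f)^*+(\operatorname{Im}f)^*$ and apply Theorem B to the real and imaginary parts separately. This again gives a single term with the same bounds, and $g$ is real.

## 7. The operator $S_\lambda$

Let $\lambda>0$ and $S_\lambda=-\partial_x^2+(\lambda^2-\lambda)x^{-2}=x^\lambda\Delta_\lambda x^{-\lambda}$. Its Riesz transform is $R_S=x^\lambda Rx^{-\lambda}$. Put $\Pi_S(g,h)=gR_Sh-hR_S^*g$, with the adjoint taken in $L^2(dx)$.

It was shown in [DLWY] that $\Pi_S$ does not give a weak factorization of the Hardy space $H^1_{S_\lambda}$. We can identify its range exactly. Let $H^1(\mathbb R_+,dx)$ be the Coifman–Weiss space, whose atoms all have mean zero.

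**Corollary C.** *For $1<p<\infty$, the map $\Pi_S$ sends $L^p(dx)\times L^{p'}(dx)$ boundedly onto $H^1(\mathbb R_+,dx)$. It has a continuous right inverse with $\|g\|_p\|h\|_{p'}\approx\|f\|_{H^1(\mathbb R_+,dx)}$.*

*Proof.* We have
$$\Pi_S(g,h)=x^{2\lambda}\,\Pi(x^{-\lambda}g,x^{-\lambda}h).$$
Multiplication by $x^{-\lambda}$ maps $L^p(dx)$ isometrically onto $L^p(w_1)$ and $L^{p'}(dx)$ isometrically onto $L^{p'}(w_2)$, where
$$w_1=x^{\lambda(p-2)},\qquad w_2=x^{\lambda(p'-2)}.$$
A power $x^\beta$ belongs to $A_p$ exactly when $-d<\beta<d(p-1)$. Hence $w_1\in A_p$ and $w_2\in A_{p'}$. Moreover $w_1^{1/p}w_2^{1/p'}=1$. By Theorem A, the conclusion holds with the space $x^{2\lambda}H^1(\mathbb R_+,dm)$ in place of $H^1(\mathbb R_+,dx)$.

These two spaces coincide, with equivalent norms. Indeed, Lemma 5.1, applied with parameters $\lambda$ and $0$, shows that both Hardy spaces are generated by atoms on small intervals. On a small interval, multiplication by $x^{\pm2\lambda}$ interchanges $m$-atoms and $dx$-atoms up to a uniform constant. ∎

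## References

[BHNV] J. J. Betancor, E. Harboure, A. Nowak, B. Viviani, *Mapping properties of fundamental operators in harmonic analysis related to Bessel operators*, Studia Math. 197 (2010).

[CS] A. J. Castro, T. Z. Szarek, *Calderón–Zygmund operators in the Bessel setting for all possible type indices*, Acta Math. Sin. (Engl. Ser.) 30 (2014).

[CLMS] R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, *Compensated compactness and Hardy spaces*, J. Math. Pures Appl. 72 (1993).

[CRW] R. Coifman, R. Rochberg, G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976).

[DGKLWY] X. T. Duong, R. Gong, M.-J. S. Kuffner, J. Li, B. D. Wick, D. Yang, *Two weight commutators on spaces of homogeneous type and applications*, J. Geom. Anal. 31 (2021); arXiv:1809.07942.

[DLWY] X. T. Duong, J. Li, B. D. Wick, D. Yang, *Factorization for Hardy spaces and characterization for BMO spaces via commutators in the Bessel setting*, Indiana Univ. Math. J. 66 (2017); arXiv:1509.00079.

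[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[G] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014, Chapter 7.

[M] E. Michael, *Continuous selections. I*, Ann. of Math. 63 (1956).

[MS] B. Muckenhoupt, E. M. Stein, *Classical expansions and their relation to conjugate harmonic functions*, Trans. Amer. Math. Soc. 118 (1965).

[OW] R. Oliver, B. D. Wick, *Weak factorization of Hardy spaces in the Bessel setting*, arXiv:1604.02409.

[S] D. Suragan, *Hardy space functions that are not Jacobians*, arXiv:2612.11999.

[U] A. Uchiyama, *The factorization of $H^p$ on the space of homogeneous type*, Pacific J. Math. 92 (1981).

[V] I. N. Vekua, *Generalized Analytic Functions*, Pergamon, 1962.
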